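# Mutation and the Gabriel spectrum: short proofs via associated primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek, Pavon and Vitória proved that cosilting mutation is a piecewise homeomorphism of Gabriel spectra, and that it is an open map over a commutative noetherian ring $R$. They deduced that $\operatorname{Mod}R$ is the only locally noetherian category in its derived equivalence class. We give short, direct proofs of all three of their main theorems, using no classification of t-structures or of localising subcategories. The proofs also remove a hypothesis used for the first theorem and extend the second to unbounded cosilting objects.

## 1. Statements

### Setting

Let $\mathcal D$ be a compactly generated triangulated category. For $I\subseteq\mathbb Z$ put ${}^{\perp_I}c=\{x:\operatorname{Hom}(x,c[i])=0\text{ for all }i\in I\}$. An object $c$ is *cosilting* if $(\mathcal U,\mathcal V)=({}^{\perp_{\le0}}c,{}^{\perp_{>0}}c)$ is a t-structure. Its heart is $\mathcal H={}^{\perp_{\ne0}}c$, and its cohomology functors are written $H^i_c$. The summands of products of copies of $c$ form the subcategory $\operatorname{Prod}(c)$.

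We use three facts from cosilting theory. They set up the objects that the theorems are about.

**(F1)** ([AMV]; [ALSV, §2.3].) If $c$ is a pure-injective cosilting object, then $\mathcal H$ is a Grothendieck category, and $u\mapsto\bar u:=H^0_c(u)$ is a product-preserving equivalence $\operatorname{Prod}(c)\simeq\operatorname{Inj}\mathcal H$. Moreover $\operatorname{Hom}(x,u)\cong\operatorname{Hom}(x,\bar u)$ for $x\in\mathcal H$.

The *Gabriel spectrum* $X=\operatorname{GSpec}(c)$ is the set of isomorphism classes of indecomposables in $\operatorname{Prod}(c)$. Its open sets are the sets $\{u:\operatorname{Hom}(\mathcal L,\bar u)\neq0\}$, where $\mathcal L\subseteq\mathcal H$ is a localising subcategory.

Let $c'$ be a right mutation of $c$ at $\mathcal E=\operatorname{Prod}(c)\cap\operatorname{Prod}(c')$. Primes mark the data attached to $c'$, such as $\mathcal H'$ and $X'$. Put $Z=X\cap\mathcal E=X'\cap\mathcal E$.

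**(F2)** ([ALSV, Theorems A and B].) The cosilting object $c'$ is pure-injective. The class $\mathcal T=\{x\in\mathcal H:\operatorname{Hom}(x,\mathcal E)=0\}$ is part of a hereditary torsion pair $(\mathcal T,\mathcal F)$ in $\mathcal H$, with $\mathcal F$ closed under direct limits. The pair $(\mathcal F,\mathcal T[-1])$ is a torsion pair in $\mathcal H'$.

**(F3)** ([ALSV, Prop. 4.12].) There is a bijection $\Theta\colon X\to X'$ which is the identity on $Z$. For $u\notin Z$ it is given by an exchange triangle $\Theta u\to e\to u\to(\Theta u)[1]$ with $e\in\mathcal E$.

A Grothendieck category is *semi-noetherian* if it has Gabriel dimension, and *semi-artinian* if every nonzero object has a simple subobject. The object $c$ is *cotilting* if $\operatorname{Prod}(c)\subseteq\mathcal H$. The class $\mathcal T$ is *perfect* if $\operatorname{Ext}^2_{\mathcal H}(\mathcal T,\mathcal C)=0$, where
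$$\mathcal C=\{x\in\mathcal F:\operatorname{Ext}^1_{\mathcal H}(\mathcal T,x)=0\}.$$
Throughout, $R$ is a commutative noetherian ring and $k(\mathfrak p)$ is its residue field at a prime $\mathfrak p$.

### The theorems

**Theorem A.** *Let $c'$ be a right mutation of a pure-injective cosilting object $c\in\mathcal D$.*

1. *$\mathcal H$ is semi-noetherian if and only if $\mathcal H'$ is.*
2. *If $\mathcal H$ is semi-artinian, so is $\mathcal H'$.*
3. *$\Theta$ restricts to homeomorphisms $Z\to Z$ and $X\setminus Z\to X'\setminus Z$.*
4. *Suppose that (i) $\mathcal H/\mathcal T$ is semi-artinian, or (ii) $c$ is cotilting and $\mathcal T$ is perfect. Then $Z$ is open and closed in $X'$. Thus $X'$ carries the finest topology for which (3) holds.*

**Theorem B.** *Let $c$ be a pure-injective cosilting object of $\mathsf D(R)$. Give $\operatorname{Spec}R$ the topology whose open sets are the specialisation-closed sets.*

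1. *There is a canonical open bijection $\Phi_c\colon\operatorname{Spec}R\to X$.*
2. *$X$ is Alexandrov, Kolmogorov and sober, and its closure order is noetherian and artinian.*
3. *If $c'$ is a right mutation of $c$, then $\Theta=\Phi_{c'}\Phi_c^{-1}$, and $\Theta$ is open.*

**Theorem C.** *If $\mathcal G$ is a locally noetherian Grothendieck category and there is a triangle equivalence $\mathsf D^b(\mathcal G)\simeq\mathsf D^b(\operatorname{Mod}R)$, then $\mathcal G\simeq\operatorname{Mod}R$.*

The word "noetherian" in [HPV, Theorem B(2)] refers to the closure order, as in [HPV, §3.3] and in our statement. Closed sets need not satisfy the descending chain condition, already for $\mathcal H=\operatorname{Mod}\mathbb Z$.

### Previous results

These theorems are due to Hrbek, Pavon and Vitória [HPV, Theorems A, B, C], and I know of no other proofs. Their Theorem B concerns bounded cosilting complexes, which are pure-injective by [MV, Prop. 3.10].

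Their proof of A(3) lifts split maps through products of approximation triangles. It assumes that $\mathcal E=\operatorname{Prod}(Z)$ [HPV, §2.3].

Their proof of B occupies [HPV, §3]. It uses:

- the telescope conjecture for t-structures [HN];
- the classifications of compactly generated t-structures [AJS] and of localising subcategories [Ne];
- support theory in hearts, and a finite chain of mutations joining $c$ to an injective cogenerator [PV];
- a comparison of the Gabriel and Cantor–Bendixson filtrations.

Their proof of C uses B, derived Morita theory, and results on locally coherent hearts [HP, PV].

### What is new

None of those results is assumed here. Besides (F1)–(F3), we use only classical facts about Grothendieck categories [Ga] and complexes of modules.

- A(3) follows from one isomorphism, (2.2) below, with no hypothesis on $\mathcal E$.
- B follows by running the classical associated-prime argument [Ma] inside $\mathcal H$. Lemma 3 makes this possible. Boundedness of $c$ is not needed.
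- C follows from Fitting's lemma and a count of Bass numbers, independently of A and B.

Some ideas are borrowed. The arguments for A(1), A(2) and A(4) are streamlined forms of those in [HPV]; see also [ALSV, §6]. Lemma 1 parallels a fact about atom spectra [Ka, Prop. 5.12]. Lemma 2 is the argument of [HN, Lemma 2.6, Cor. 2.7]. The device in Lemma 5, of localising so that an extension by a residue field splits, comes from [HPV, §3.4]. All of these are proved in full below.

## 2. Proof of Theorem A

Write $\operatorname{Hom}^*(x,y)=\bigoplus_i\operatorname{Hom}(x,y[i])$. For $x\in\mathcal H$ and $u\in\operatorname{Prod}(c)$ we have $\operatorname{Hom}^*(x,u)=\operatorname{Hom}(x,u)$. Put
$$\sigma(x)=\{u\in X:\operatorname{Hom}(x,u)\ne0\},\qquad \mathcal L_u=\{x\in\mathcal H:\operatorname{Hom}(x,u)=0\}.$$
Each $\mathcal L_u$ is localising, since $\bar u$ is injective. Hence $\sigma(y)\subseteq\sigma(x)$ whenever $y$ lies in the localising subcategory generated by $x$. It follows that the sets $\sigma(x)$ are open and form a basis of $X$.

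Put $\mathcal T'=\mathcal T[-1]$. For $x\in\mathcal H$, let $x_{\mathcal F}$ be its largest quotient in $\mathcal F$. For $x\in\mathcal H'$, let $x_{\mathcal F}$ be its largest subobject in $\mathcal F$. Since $\operatorname{Hom}^*(\mathcal T,\mathcal E)=0$, in both cases
$$\operatorname{Hom}(x,e)\cong\operatorname{Hom}(x_{\mathcal F},e)\qquad(e\in\mathcal E).\tag{2.1}$$
For the same reason, the exchange triangle gives
$$\operatorname{Hom}(t,u)\cong\operatorname{Hom}(t[-1],\Theta u)\qquad(t\in\mathcal T,\ u\in X\setminus Z).\tag{2.2}$$

By (2.1), $\mathcal T'=\{x\in\mathcal H':\operatorname{Hom}(x,\mathcal E)=0\}$. So $\mathcal T$ and $\mathcal T'$ are the hereditary torsion classes cogenerated by the images of $\mathcal E$ in the two hearts. As $\mathcal E$ is closed under products and summands, (F1) identifies $\mathcal E$ both with the $\mathcal T$-torsion-free injectives of $\mathcal H$ and with the $\mathcal T'$-torsion-free injectives of $\mathcal H'$. In particular, $Z$ is closed in $X$ and in $X'$.

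Recall that an indecomposable injective is *uniform*: any two nonzero subobjects have nonzero intersection.

**Lemma 1.** *If $x\in\mathcal H$ and $u\in\sigma(x)\setminus Z$, then $x$ has a subquotient $t\in\mathcal T$ with $u\in\sigma(t)$. The same holds for $\mathcal H'$, $\mathcal T'$ and $\sigma'$.*

*Proof.* Intersect the image of a nonzero map $x\to\bar u$ with the torsion part of $\bar u$. The latter is nonzero because $u\notin Z$. ∎

**Proof of (3).** By (2.1), the sets $\{u\in Z:\operatorname{Hom}(x,u)\ne0\}$ with $x\in\mathcal F$ form a basis for both topologies on $Z$.

By Lemma 1, the sets $\sigma(t)$ with $t\in\mathcal T$ form a basis of $X\setminus Z$, and the sets $\sigma'(t[-1])$ form a basis of $X'\setminus Z$. By (2.2), $\Theta\sigma(t)=\sigma'(t[-1])$. ∎

**Proof of (1).** The injectives of a Gabriel quotient are equivalent to the torsion-free injectives of the original category. So the injectives of $\mathcal H/\mathcal T$ and of $\mathcal H'/\mathcal T'$ are both equivalent to $\mathcal E$. An abelian category with enough injectives is determined by its injectives, so
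$$\mathcal H/\mathcal T\simeq\mathcal H'/\mathcal T'.$$
Also $\mathcal T\simeq\mathcal T'$. Finally, a Grothendieck category is semi-noetherian if and only if a given localising subcategory and the quotient by it both are [Ga, Prop. IV.1]. ∎

**Proof of (2) and (4)(i).** In both cases $\mathcal H/\mathcal T$ is semi-artinian, hence so is $\mathcal H'/\mathcal T'$. We claim that every nonzero $\mathcal T'$-torsion-free $x\in\mathcal H'$ has a simple subobject.

Choose $y\subseteq x$ which becomes simple in $\mathcal H'/\mathcal T'$. Replacing $y$ by $y_{\mathcal F}$, we may assume $y\in\mathcal F$. If $0\ne z\subseteq y$, then $z\notin\mathcal T'$, so $y/z\in\mathcal T'$. But $\mathcal F$ is closed under quotients in $\mathcal H'$, so $y/z\in\mathcal F\cap\mathcal T'=0$. Thus $y$ is simple.

If $\mathcal H$ is semi-artinian, so is $\mathcal T'\simeq\mathcal T$. Objects with nonzero $\mathcal T'$-torsion then have simple subobjects too, which proves (2).

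For $u\in Z$, the claim gives a simple subobject $y$ of $H^0_{c'}(u)$. Then $\{u\}=\sigma'(y)$ is open in $X'$, which proves (4)(i). ∎

**Proof of (4)(ii).** Note that $\mathcal C=\{x\in\mathcal F:\operatorname{Hom}(\mathcal T',x)=0\}$. As $c$ is cotilting, $\operatorname{Inj}\mathcal H=\operatorname{Prod}(c)$, and dimension shifting gives $\operatorname{Hom}(t,x[2])\cong\operatorname{Ext}^2_{\mathcal H}(t,x)$ for $t,x\in\mathcal H$. So perfectness says that $\operatorname{Hom}(\mathcal T',\mathcal C[1])=0$.

Let $u\in Z$ and $x=H^0_c(u)$. Then $x\in\mathcal C\subseteq\mathcal H'$ and $u\in\sigma'(x)$. Let $y\subseteq x$ be a subobject in $\mathcal H'$. It is $\mathcal T'$-torsion-free, so $y_{\mathcal F}\in\mathcal C$. Hence $0\to y_{\mathcal F}\to y\to y/y_{\mathcal F}\to0$ splits, which forces $y=y_{\mathcal F}\in\mathcal C$.

The triangle $x\to x/y\to y[1]$ now gives $\operatorname{Hom}(\mathcal T',x/y)=0$. So $x$ has no nonzero subquotient in $\mathcal T'$. By Lemma 1, $u\in\sigma'(x)\subseteq Z$. Thus $Z$ is open in $X'$. ∎

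## 3. Associated primes in the heart

Complexes over a field split. So for every $y\in\mathsf D(R)$,
$$\operatorname{RHom}_R(k(\mathfrak p),y)\cong\bigoplus_i k(\mathfrak p)[-i]^{(B_i)},\tag{3.1}$$
where $B_i$ is a $k(\mathfrak p)$-basis of $\operatorname{Hom}(k(\mathfrak p)[-i],y)$.

**Lemma 2.** *Let $\mathcal D$ be $\mathsf D(R)$ or $\mathsf D^b(\operatorname{Mod}R)$. Let $c\in\mathcal D$ be such that $(\mathcal U,\mathcal V)=({}^{\perp_{\le0}}c,{}^{\perp_{>0}}c)$ is a t-structure on $\mathcal D$.*

*(a) If $M$ is a module and $v\in\mathcal V$, then every summand of $\operatorname{RHom}_R(M,v)$ that lies in $\mathcal D$ lies in $\mathcal V$.*

*(b) For each prime $\mathfrak p$, exactly one shift $s(\mathfrak p)=k(\mathfrak p)[-f(\mathfrak p)]$ lies in the heart.*

*Proof.* (a) For $a\in\mathcal U$, the complex $\operatorname{RHom}(a,v)$ has cohomology only in positive degrees. Hence so does
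$$\operatorname{RHom}(M,\operatorname{RHom}(a,v))\cong\operatorname{RHom}(a,\operatorname{RHom}(M,v)).$$
Thus $\operatorname{Hom}(\mathcal U,\operatorname{RHom}(M,v))=0$.

(b) Since $\mathcal U\cap\mathcal V=0$, there is an $n$ with $\operatorname{Hom}(k(\mathfrak p)[-n],c)\ne0$. For any such $n$, (3.1) and (a) give $k(\mathfrak p)[-n]\in\mathcal V$. This means that $\operatorname{Hom}(k(\mathfrak p)[-m],c)=0$ for all $m>n$. So $n$ is unique, which is the assertion. ∎

Until the end of §4, $c$ is a pure-injective cosilting object of $\mathsf D(R)$. Its heart $\mathcal H$ is an $R$-linear Grothendieck category. Call an object *$\mathfrak p$-local* if every $r\notin\mathfrak p$ acts invertibly on it.

**Lemma 3.** *Let $x\in\mathcal H$ be $\mathfrak p$-local.*

*(a) If $\mathfrak p$ annihilates $x$, then $x$ is a coproduct of copies of $s(\mathfrak p)$.*

*(b) If $\operatorname{Ext}^1_{\mathcal H}(s(\mathfrak p),x)\neq0$, then $s(\mathfrak p)$ is a subquotient of $x^n$ for some $n$.*

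*Proof.* For a module $M$ put $h^j(M)=H^j_c\operatorname{RHom}_R(M,x)$. By Lemma 2(a), $h^j=0$ for $j<0$. Also $h^0(R)=x$ and $h^1(R)=0$. So there is an exact sequence in $\mathcal H$
$$0\to h^0(R/\mathfrak p)\to x\to h^0(\mathfrak p)\to h^1(R/\mathfrak p)\to0.$$
Generators $r_1,\dots,r_n$ of $\mathfrak p$ give a surjection $R^n\to\mathfrak p$, hence an embedding $h^0(\mathfrak p)\subseteq x^n$. The composite $x\to x^n$ is $(r_1,\dots,r_n)$. Thus $h^1(R/\mathfrak p)$ is a subquotient of $x^n$, and $h^0(R/\mathfrak p)=x$ if $\mathfrak p$ annihilates $x$.

Since $x$ is $\mathfrak p$-local, $\operatorname{RHom}_R(R/\mathfrak p,x)\cong\operatorname{RHom}_R(k(\mathfrak p),x)$. Both $\mathcal U$ and $\mathcal V$ are closed under coproducts. So (3.1) shows that $h^j(R/\mathfrak p)$ is a coproduct of copies of $s(\mathfrak p)$, indexed by a basis of $\operatorname{Hom}(s(\mathfrak p),x[j])$. Take $j=0$ for (a) and $j=1$ for (b). ∎

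We localise inside $\mathcal H$, as one can in any $R$-linear Grothendieck category. Let $x_{\mathfrak p}$ be the usual filtered colimit, taken in $\mathcal H$, of copies of $x$ along the multiplications by elements of $R\setminus\mathfrak p$. Filtered colimits in $\mathcal H$ are exact, so this has the usual properties:

- The functor $x\mapsto x_{\mathfrak p}$ is exact and idempotent, and takes $\mathfrak p$-local values.
- It preserves every subcategory closed under direct limits.
- The map $x\to x_{\mathfrak p}$ is monic if all $r\notin\mathfrak p$ act on $x$ by monomorphisms. It is invertible if $x$ is $\mathfrak p$-local.

**Lemma 4.** *(a) If $0\ne y\subseteq s(\mathfrak p)$, then $y_{\mathfrak p}=s(\mathfrak p)$. Consequently $y$ has annihilator $\mathfrak p$, and $s(\mathfrak p)$ is uniform.*

*(b) Every nonzero $x\in\mathcal H$ has a nonzero subobject which embeds in some $s(\mathfrak p)$.*

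*Proof.* (a) We have $y\subseteq y_{\mathfrak p}\subseteq s(\mathfrak p)$. By Lemma 3(a), $y_{\mathfrak p}$ contains a copy of $s(\mathfrak p)$. The composite $s(\mathfrak p)\hookrightarrow y_{\mathfrak p}\subseteq s(\mathfrak p)$ is invertible, because $\operatorname{End}s(\mathfrak p)=k(\mathfrak p)$ is a field. So $y_{\mathfrak p}=s(\mathfrak p)$. Uniformity follows because localisation preserves finite intersections.

(b) Choose $0\ne y\subseteq x$ whose annihilator $\mathfrak p$ is maximal among annihilators of nonzero subobjects. For $r\notin\mathfrak p$, the kernel of $r$ on $y$ is annihilated by $\mathfrak p+(r)$, so it is zero. Hence $\mathfrak p$ is prime and $y\subseteq y_{\mathfrak p}$. By Lemma 3(a), $y_{\mathfrak p}$ contains a copy $s$ of $s(\mathfrak p)$. Then $(y\cap s)_{\mathfrak p}=s$, so $y\cap s\neq0$. ∎

**Lemma 5.** *Let $(\mathcal T,\mathcal F)$ be a hereditary torsion pair in $\mathcal H$ with $\mathcal F$ closed under direct limits. Let $\mathcal L\subseteq\mathcal H$ be localising. If $y\in\mathcal F$ has a subobject $w\in\mathcal L$ with $y/w\in\mathcal T$, then $y\in\mathcal L$.*

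*Proof.* Enlarge $w$ to the largest subobject of $y$ in $\mathcal L$. Then $z=y/w$ lies in $\mathcal T$ and has no nonzero subobject in $\mathcal L$.

Suppose $z\neq0$. By Lemma 4(b), $z$ and some $s(\mathfrak q)$ have a common nonzero subobject. Hence $s(\mathfrak q)\notin\mathcal L$. By Lemma 4(a), $s(\mathfrak q)\subseteq z_{\mathfrak q}$, so $s(\mathfrak q)\in\mathcal T$. Consider the exact sequence
$$0\to w_{\mathfrak q}\to y_{\mathfrak q}\to z_{\mathfrak q}\to0.$$
Since $w_{\mathfrak q}\in\mathcal L$ and $s(\mathfrak q)\notin\mathcal L$, Lemma 3(b) gives $\operatorname{Ext}^1_{\mathcal H}(s(\mathfrak q),w_{\mathfrak q})=0$. So the inclusion $s(\mathfrak q)\subseteq z_{\mathfrak q}$ lifts to $y_{\mathfrak q}\in\mathcal F$. This contradicts $\operatorname{Hom}(\mathcal T,\mathcal F)=0$. ∎

## 4. Proof of Theorem B

**The bijection.** Let $\Phi_c(\mathfrak p)=c(\mathfrak p)$ be the object of $\operatorname{Prod}(c)$ corresponding to the injective envelope of $s(\mathfrak p)$ in $\mathcal H$. By Lemma 4(a), it is indecomposable and determines $\mathfrak p$. By Lemma 4(b), every indecomposable injective arises in this way. So $\Phi_c$ is a bijection.

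An element $r\notin\mathfrak p$ acts invertibly on $s(\mathfrak p)$, hence by a monomorphism on its injective envelope. That envelope is an indecomposable injective, so the action is invertible. Thus $c(\mathfrak p)$ is $\mathfrak p$-local. It follows that
$$\operatorname{Hom}^*(k(\mathfrak p),c(\mathfrak q))\ne0\ \Longrightarrow\ \mathfrak p\subseteq\mathfrak q,\tag{4.1}$$
because an element of $\mathfrak p\setminus\mathfrak q$ would act on this group both as zero and invertibly.

**The topology.** Suppose $c(\mathfrak p)\in\sigma(x)$. Then some nonzero $y\subseteq s(\mathfrak p)$ is a subquotient of $x$. Since $s(\mathfrak p)=y_{\mathfrak p}$, we get $\sigma(s(\mathfrak p))\subseteq\sigma(x)$. So $\sigma(s(\mathfrak p))$ is the smallest open neighbourhood of $c(\mathfrak p)$. Thus $X$ is Alexandrov, with closure preorder
$$c(\mathfrak p)\preceq c(\mathfrak q)\iff\operatorname{Hom}(s(\mathfrak p),c(\mathfrak q))\ne0.$$

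By (4.1), this relation implies $\mathfrak p\subseteq\mathfrak q$. Hence $\Phi_c$ sends specialisation-closed sets to open sets. Also, $\preceq$ inherits antisymmetry and both chain conditions from $(\operatorname{Spec}R,\subseteq)$. In particular $X$ is Kolmogorov.

An irreducible closed subset of an Alexandrov space is upward directed. By the ascending chain condition it has a greatest element, which is its unique generic point. So $X$ is sober. This proves (1) and (2).

**Compatibility with $\Theta$.** Write $\Theta c(\mathfrak p)=c'(\mathfrak q)$. By (4.1) for $c'$ and for $c$, the equality $\mathfrak p=\mathfrak q$ will follow from
$$\operatorname{Hom}^*(k(\mathfrak p),c'(\mathfrak q))\neq0\quad\text{and}\quad\operatorname{Hom}^*(k(\mathfrak q),c(\mathfrak p))\ne0.$$
If $c(\mathfrak p)\in Z$, both are clear, since $c(\mathfrak p)=c'(\mathfrak q)$. Otherwise $s(\mathfrak p)$ has a nonzero subobject in $\mathcal T$, so $s(\mathfrak p)\in\mathcal T$ by Lemma 4(a). Likewise $s'(\mathfrak q)\in\mathcal T'$. Now apply (2.2) with $t=s(\mathfrak p)$ and with $t=s'(\mathfrak q)[1]$.

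**Openness of $\Theta$.** We first show that
$$\sigma'(x)\subseteq\Theta\sigma(x)\qquad\text{for all }x\in\mathcal F.\tag{4.2}$$
The two sides agree on $Z$. So let $u\in X\setminus Z$ with $x\in\mathcal L_u$. We must show that $\Theta u\notin\sigma'(x)$.

Let $y=x/v$ be any quotient of $x$ in $\mathcal H'$. Then $y\in\mathcal F$, and the cokernel of $x\to y$ in $\mathcal H$ is $H^1_c(v)\in\mathcal T$. The image of $x\to y$ in $\mathcal H$ lies in $\mathcal L_u$. So Lemma 5 gives $y\in\mathcal L_u$, that is, $\operatorname{Hom}^*(y,u)=0$.

Every subquotient of $x$ in $\mathcal H'$ is the kernel of an epimorphism between two such quotients, so $\operatorname{Hom}^*(-,u)$ vanishes on it too. By (2.2), $\operatorname{Hom}(t[-1],\Theta u)=0$ for every subquotient $t[-1]\in\mathcal T'$ of $x$. Lemma 1 now gives $\Theta u\notin\sigma'(x)$, proving (4.2).

Finally, let $O\subseteq X$ be open. By Theorem A(3), $\Theta(O\setminus Z)$ is open in $X'\setminus Z$, hence in $X'$. For $u\in O\cap Z$, choose $x\in\mathcal H$ with $u\in\sigma(x)\subseteq O$. By (2.1) and (4.2),
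$$\Theta u=u\in\sigma'(x_{\mathcal F})\subseteq\Theta\sigma(x_{\mathcal F})\subseteq\Theta O.$$
So $\Theta O$ is open. ∎

**Remark.** In [HPV], $c(\mathfrak p)$ is characterised by the condition that $\mathfrak p$ is the largest prime $\mathfrak q$ with $k(\mathfrak q)\otimes^{\mathbb L}c(\mathfrak p)\ne0$. Our $c(\mathfrak p)$ satisfies this, so the two bijections agree.

Indeed, $c(\mathfrak p)$ is $\mathfrak p$-local, so only primes $\mathfrak q\subseteq\mathfrak p$ occur. Let $K$ be the Koszul complex on generators of $\mathfrak p$. If $k(\mathfrak p)\otimes^{\mathbb L}c(\mathfrak p)=0$, then $K\otimes c(\mathfrak p)=0$, since $K\otimes R_{\mathfrak p}$ has cohomology of finite length over $R_{\mathfrak p}$. Hence $K\otimes\operatorname{RHom}(k(\mathfrak p),c(\mathfrak p))=0$. But by (3.1), this complex has a shift of $K\otimes k(\mathfrak p)\neq0$ as a summand.

## 5. Proof of Theorem C

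Identify $\mathsf D^b(\mathcal G)$ with $\mathcal D=\mathsf D^b(\operatorname{Mod}R)$. Then $\mathcal G$ is a full subcategory of $\mathcal D$, hence is $R$-linear. For $e$ injective in $\mathcal G$ and $x\in\mathcal D$,
$$\operatorname{Hom}(x,e[i])\cong\operatorname{Hom}_{\mathcal G}(H^{-i}_{\mathcal G}x,e).\tag{5.1}$$
So Lemma 2 applies to an injective cogenerator of $\mathcal G$. It gives objects $s(\mathfrak p)=k(\mathfrak p)[-f(\mathfrak p)]\in\mathcal G$.

Let $e$ be an indecomposable injective of $\mathcal G$. Its endomorphism ring is local, so the elements of $R$ that do not act invertibly on $e$ form a prime ideal $\mathfrak q$. Every prime $\mathfrak q$ arises in this way: take the injective envelope of a uniform subobject of $s(\mathfrak q)$, which exists because $\mathcal G$ is locally noetherian.

**Step 1: $e\otimes_RR[1/r]=0$ for $r\in\mathfrak q$.** Let $e_n$ be the kernel in $\mathcal G$ of $r^n\colon e\to e$. Then $e_1\ne0$. If $y\subseteq e$ is noetherian, Fitting's lemma gives $r^ny\cap e_1=0$ for large $n$. So $r^ny=0$, because $e$ is uniform. Thus $e=\bigcup_ne_n$, and there is an exact sequence in $\mathcal G$
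$$0\to\bigoplus_ne_n\to\bigoplus_ne_n\to e\to0.$$
Coproducts in $\mathcal G$ are exact, so they are also coproducts in $\mathsf D^b(\mathcal G)$.

Put $N=e\otimes_RR[1/r]\in\mathcal D$. Then $\operatorname{Hom}^*(e_n,N)=0$, since $r$ acts on this group both nilpotently and invertibly. Hence $\operatorname{Hom}(e,N)=0$. The localisation map $e\to N$ is therefore zero, which forces $N=0$.

**Step 2: $e\cong E(R/\mathfrak q)[-f(\mathfrak q)]$,** where $E$ denotes the injective envelope of a module. Take a minimal injective resolution of the complex of $R$-modules $e$. By the standard formula for Bass numbers (see [Fo]), the number of copies of $E(R/\mathfrak p)$ in degree $i$ is
$$\dim_{k(\mathfrak p)}\operatorname{Hom}\big(k(\mathfrak p),(e\otimes_RR_{\mathfrak p})[i]\big).$$

- If $\mathfrak q\not\subseteq\mathfrak p$, this vanishes by Step 1.
- If $\mathfrak p\not\subseteq\mathfrak q$, it vanishes because $e$ is $\mathfrak q$-local.
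- If $\mathfrak p=\mathfrak q$, then $e\otimes_RR_{\mathfrak q}\cong e$, and it vanishes for $i\ne f(\mathfrak q)$ by (5.1).

Since $e$ is indecomposable, Step 2 follows.

**Step 3: conclusion.** If $\mathfrak p\subseteq\mathfrak q$, the map $R/\mathfrak p\to R/\mathfrak q\subseteq E(R/\mathfrak q)$ extends to a nonzero map $k(\mathfrak p)\to E(R/\mathfrak q)$. By Step 2 and (5.1), this forces $f(\mathfrak p)=f(\mathfrak q)$. So $f$ is constant on each connected component of $\operatorname{Spec}R$. Write $R=R_1\times\dots\times R_m$ with $f=n_j$ on $\operatorname{Spec}R_j$.

The indecomposable injectives cogenerate $\mathcal G$. By (5.1) and Step 2, a complex $x\in\mathcal D$ therefore lies in $\mathcal G$ if and only if $\operatorname{Hom}(x,E(R/\mathfrak q)[-i])=0$ for all $\mathfrak q$ and all $i\ne f(\mathfrak q)$. In terms of ordinary cohomology, this says that $H^i(x)_{\mathfrak q}=0$ for $i\neq f(\mathfrak q)$. Hence
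$$\mathcal G=\prod_{j=1}^m(\operatorname{Mod}R_j)[-n_j]\simeq\operatorname{Mod}R.\qquad∎$$

## References

[AJS] L. Alonso Tarrío, A. Jeremías López, M. Saorín, *Compactly generated t-structures on the derived category of a Noetherian ring*, J. Algebra 324 (2010), 313–346.

[ALSV] L. Angeleri Hügel, R. Laking, J. Šťovíček, J. Vitória, *Mutation and torsion pairs*, arXiv:2201.02147.

[AMV] L. Angeleri Hügel, F. Marks, J. Vitória, *Torsion pairs in silting theory*, Pacific J. Math. 291 (2017), 257–278.

[Fo] H.-B. Foxby, *Bounded complexes of flat modules*, J. Pure Appl. Algebra 15 (1979), 149–172.

[Ga] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.

[HN] M. Hrbek, T. Nakamura, *Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings*, J. Pure Appl. Algebra 225 (2021), 106571.

[HP] M. Hrbek, S. Pavon, *Singular equivalences to locally coherent hearts of commutative noetherian rings*, J. Algebra 632 (2023), 117–153.

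[HPV] M. Hrbek, S. Pavon, J. Vitória, *Mutation and the Gabriel spectrum*, arXiv:2503.16226 (version of March 2025).

[Ka] R. Kanda, *Specialization orders on atom spectra of Grothendieck categories*, arXiv:1308.3928.

[Ma] E. Matlis, *Injective modules over Noetherian rings*, Pacific J. Math. 8 (1958), 511–528.

[MV] F. Marks, J. Vitória, *Silting and cosilting classes in derived categories*, J. Algebra 501 (2018), 526–544.

[Ne] A. Neeman, *The chromatic tower for D(R)*, Topology 31 (1992), 519–532.

[PV] S. Pavon, J. Vitória, *Hearts for commutative Noetherian rings: torsion pairs and derived equivalences*, Doc. Math. 26 (2021), 829–871.
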